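\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\epsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Construction and classification of codimension-1 limits\\ of gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

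\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the three-dimensional Gromov--Hausdorff limits of gravitational instantons of class ALG, ALG*, ALH and ALH*. Each limit is a flat orbifold, and the curvature concentrates at finitely many points, which carry an integral charge. For each of the 22 types of instanton and each orbifold, we find the optimal bound on the total charge. Every collection of ALF spaces that obeys this bound is realised as the set of bubbles of a collapsing family. In particular, the conclusion of Salm's existence theorem holds if and only if there are at most eight Taub--NUT points, for lattices of rank one as well as rank two.
\end{abstract}

\section{Introduction}

By a gravitational instanton we mean a non-flat, non-compact, complete hyperk\"ahler 4-manifold whose curvature is square integrable. Sun and Zhang \cite{SZ} proved that such a space is ALE, ALF, ALG, ALG*, ALH or ALH*. The last four classes have less than cubic volume growth. Examples were constructed by Tian and Yau \cite{TY} and by Hein \cite{Hein}, and they were classified in \cite{CC3,CV,CJL2,HSVZ2}.

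The moduli spaces of these metrics are not compact, and one way to leave them is to collapse a circle. Following a proposal of Sen \cite{Sen}, Schroers and Singer \cite{SS} described such a collapse for ALF spaces. Foscolo \cite{Fos} constructed K3 metrics that collapse to $T^3/\Z_2$ with arbitrary ALF bubbles. Salm \cite{Salm} treated the limits $(\R^3/L)/\Z_2$, where $L$ is a lattice of rank one or two. His metrics have an Atiyah--Hitchin bubble at each orbifold point and $n$ Taub--NUT bubbles, where $n\le4$ in rank one and $n\le 8$ in rank two. The theorem in \cite{Salm} has no converse. It also does not reach six of the seven types of ALG space, nor two of the ten types of ALH* space. Collapse of ALH* spaces to two-dimensional limits was studied by Lin and Takahashi \cite{LT}.

In this paper we extend Salm's theorem to all types, to all three-dimensional limits and to all ALF bubbles. We then prove that the extended theorem is optimal in every case.

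\subsection{Results}

For a suitable complex structure, a gravitational instanton $M$ of less than cubic volume growth is the complement of a fibre $D$ in a rational elliptic surface \cite{CC3,CV,CJL2}. We call the Kodaira symbol of $D$ the \emph{type} of $M$. It is $I_0$ for ALH, $I_1,\dots,I_9$ for ALH*, and $I_1^*,\dots,I_4^*$ for ALG*. The remaining symbols $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$, $II^*$ belong to ALG spaces. There are two families with an $I_8$ fibre. We write $I_8$ when $H_1(M)=0$ and $I_8'$ when $H_1(M)=\Z_2$. This gives 22 types.

Let $L\subset\R^3$ be a lattice of rank at most two, and put $B=\R^3/L$. We call $Y=B$ a \emph{cyclic} orbifold, and its quotient $Y=B/\Z_2$ by $x\mapsto -x$ a \emph{dihedral} orbifold. We scale ALF spaces so that the circle at infinity has length $2\pi$. An ALF space of type $A_{m-1}$ ($m\geq1$) or $D_m$ ($m\ge0$) is said to have \emph{charge} $m$. Its Euler characteristic is $m$ or $m+1$ respectively. The Taub--NUT space is $A_0$ and the Atiyah--Hitchin manifold is $D_0$.

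\begin{definition}
A \emph{configuration} on $Y$ is a finite set $\Sigma\subset Y$ that contains the orbifold points, together with an ALF space $N_y$ for each $y\in\Sigma$. We require $N_y$ to be of type $D$ at the orbifold points and of type $A$ at the other points. The \emph{charge} $n$ of the configuration is the sum of the charges $n_y$ of the $N_y$.
\end{definition}

Define $n(D,Y)$ by Table \ref{tab}, where a dash stands for $-\infty$. Write $e(g)$ for the Chern--Gauss--Bonnet form. For a Ricci-flat metric it is a fixed positive multiple of $|\Rm|^2\Vol$.

\begin{table}[ht]
\centering
\begin{tabular}{l*{11}{c}}
\toprule
type $D$&$I_0$&$I_1$&$I_2$&$I_3$&$I_4$&$I_5$&$I_6$&$I_7$&$I_8$&$I_8'$&$I_9$\\
\midrule
cyclic, $\rk L\le1$&9&9&8&6&5&5&3&2&1&2&1\\
dihedral, $\rk L\le1$&8&8&6&5&5&3&2&1&0&0&--\\
cyclic, $\rk L=2$&9&8&7&6&5&4&3&2&1&0&0\\
dihedral, $\rk L=2$&8&7&6&5&4&3&2&1&0&0&--\\
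\midrule
$\chi(M)$&12&11&10&9&8&7&6&5&4&4&3\\
$\rho$&8&8&7&6&5&4&3&2&1&1&0\\
$\delta$&1&1&2&3&4&5&6&7&8&2&1\\
\midrule\midrule
type $D$&$II$&$III$&$IV$&$I_0^*$&$I_1^*$&$I_2^*$&$I_3^*$&$I_4^*$&$IV^*$&$III^*$&$II^*$\\
\midrule
cyclic, $\rk L\le1$&8&7&6&4&4&2&1&1&3&2&1\\
dihedral, $\rk L\le1$&7&6&5&4&3&2&1&0&--&--&--\\
$\rk L=2$&--&--&--&--&--&--&--&--&--&--&--\\
\midrule
$\chi(M)$&10&9&8&6&5&4&3&2&4&3&2\\
$\rho$&8&7&6&4&3&2&1&0&2&1&0\\
$\delta$&1&2&3&4&4&4&4&1&3&2&1\\
\bottomrule
\end{tabular}
\caption{The bounds $n(D,Y)$. The numbers $\rho$ and $\delta$ are the rank and the absolute determinant of $H_2(M)$ modulo the radical of its intersection form.}
\label{tab}
\end{table}

The main results are the following two theorems.

\begin{theorem}\label{thm:exist}
Fix a type $D$, a cyclic or dihedral orbifold $Y$, and a configuration on $Y$ of charge $n\le n(D,Y)$. For all sufficiently small $\eps>0$ there is a pointed gravitational instanton $(M_\eps,g_\eps)$ of type $D$, such that the following hold as $\eps\to0$.
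\begin{enumerate}
\item $(M_\eps,g_\eps)$ converges to $Y$ in the pointed Gromov--Hausdorff sense. Its curvature tends to zero over compact subsets of $Y\setminus\Sigma$.
\item Over each $y\in\Sigma$, the metric $\eps^{-2}g_\eps$ converges to $N_y$, smoothly on compact subsets of $N_y$.
\item The measures $e(g_\eps)$ converge to $\sum_y\chi(N_y)\,\delta_y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $(M_j,g_j)$ be pointed gravitational instantons of type $D$ that converge to a space $Y$ of dimension three. Then $Y$ is a cyclic or dihedral orbifold. Along a subsequence, $e(g_j)$ converges to a measure $\mu=\sum_{y\in\Sigma}\chi_y\delta_y$, where $\Sigma$ is a finite set containing the orbifold points and the $\chi_y$ are positive integers. Moreover,
\[
n:=\mu(Y)-\#\{\text{orbifold points of }Y\}\le n(D,Y).
\]
In particular, $Y$ does not occur when the table has a dash.
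\end{theorem}

Here dimension means the essential dimension of a Ricci limit space. Together, the two theorems give the exact list of limits $(Y,\mu)$ for each type. When the type is not prescribed, we obtain

\begin{corollary}\label{cor}
Let $L\neq0$. A configuration of charge $n$ on $Y$ is realised by gravitational instantons of some class, with properties 1 and 2 of Theorem \ref{thm:exist}, if and only if $n\le9$ for cyclic $Y$ and $n\le8$ for dihedral $Y$.
\end{corollary}

Thus the bound $n\le 8$ of \cite{Salm} is optimal in rank two, and it is also the optimal bound in rank one. The bound $n\le4$ is the optimal one for type $I_0^*$. We do not claim that every collapsing sequence is isometric to one of our glued families. The parameters of the model at infinity are allowed to vary with $\eps$.

In Section \ref{sec:approx} we construct approximate solutions from three kinds of bulk space. The first is Salm's. The second uses the neck of Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}. The third is semi-flat, as in the work of Gross and Wilson \cite{GW} and of Chen, Viaclovsky and Zhang \cite{CVZ} on K3 surfaces. The ALF spaces are attached as in \cite{Fos}.

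In Section \ref{sec:deform} we perturb the approximate solutions. In place of weighted spaces we combine a global $L^2$ identity with local estimates, an idea familiar from the work of Joyce \cite{Joyce}. This treats all asymptotic geometries at once.

In Section \ref{sec:global} we identify the types and prove the converse. Starting from the structure theory of \cite{SZ}, we show that the collapsing region is, up to homotopy, part of an elliptic fibration. The bounds then follow from its vanishing cycles. Small tori in collapsing K3 surfaces were used by Ouyang and Tian \cite{OT}.

\section{The approximate solution}\label{sec:approx}

We first recall the Gibbons--Hawking ansatz. Let $h>0$ be harmonic on a flat 3-manifold, and let $\theta$ be a connection on a circle bundle with $d\theta=*dh$. Then
\[
\omega_i=dx_i\wedge\theta+h\,dx_j\wedge dx_l\qquad((i,j,l)\text{ cyclic})
\]
is a hyperk\"ahler triple with metric $h|dx|^2+h^{-1}\theta^2$. Replacing $(h,\theta)$ by $(h+u,\theta+\alpha)$, with $d\alpha=*du$, adds the closed triple
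\begin{equation}\label{eq:beta}
\beta(u,\alpha)_i=dx_i\wedge\alpha+u\,dx_j\wedge dx_l ,
\end{equation}
which is pulled back from the base. We will often use that an exponentially decaying closed form on an end has an exponentially decaying primitive, obtained by radial integration from infinity.

Throughout Sections \ref{sec:approx} and \ref{sec:deform}, we fix a configuration with $L\ne0$. Constants are independent of $\eps$, and the $O$-estimates in this section hold with all derivatives on the natural scale.

\subsection{The bulk space}

Put $w=x_1+ix_2$. In rank one we take $B=\C\times\R/\ell\Z$. In rank two we take $B=T^2\times\R$, with $T^2$ of area $a$. There is an even Green's function $G$ on $B$ with pole $1/(2|x|)$. Its Fourier expansion gives
\[
G=-\tfrac1\ell\log|w|+O(e^{-c|w|})\qquad\text{or}\qquad G=-\tfrac\pi a|x_3|+O(e^{-c|x_3|})
\]
respectively. Let $\tilde\Sigma\subset B$ be the preimage of $\Sigma$. To a point $p$ over $y$ we assign the \emph{mass} $k_p=2n_y-4$ if $y$ is an orbifold point, and $k_p=n_y$ otherwise. Put
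\[
h_0=\sum_p k_p\,G(\cdot-p),\qquad k=\sum_pk_p .
\]
Then $k=n$ in the cyclic case. In the dihedral case, $k=2n-8$ in rank one and $k=2n-16$ in rank two.

\begin{lemma}\label{lem:bundle}
Let $U$ be $B$ or, in rank one, a set $\{|w|<\mathrm{const}\}$ containing $\tilde\Sigma$. Let $h$ be harmonic on $U\setminus\tilde\Sigma$ with poles $k_p/(2|x-p|)$, where $k_p\in\Z$. In rank two, assume that the flux of $h$ through a torus $\{x_3=\mathrm{const}\}$ lies in $2\pi\Z$. Then $*dh$ is the curvature of a connection $\theta$ on a circle bundle $P$.

Suppose also that $h$ is even and that $k_p$ is even at the fixed points of $\iota(x)=-x$. Then $\iota$ lifts to an involution of $P$ that reverses the fibres and sends $\theta$ to $-\theta$.
\end{lemma}

\begin{proof}
The small spheres, together with the torus in rank two, generate $H_2(U\setminus\tilde\Sigma)$. This gives the first claim.

For the second, note that $P\otimes\iota^*P$ is flat. By exchanging the factors, it descends to $(U\setminus\tilde\Sigma)/\Z_2$. The fundamental group $L\rtimes\Z_2$ of this quotient is generated by half great circles around the fixed points. The holonomy along such a loop is that of $P$ along the whole great circle, which is $e^{\pm i\pi k_p}=1$. Hence there is a symmetric parallel pairing $P_x\otimes P_{-x}\to U(1)$. The rule $\langle u,\tilde\iota u\rangle=1$ defines the lift $\tilde\iota$.
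\end{proof}

Two such structures with the same curvature differ by a flat one. On a spherical shell they are therefore isomorphic. The involution preserves the Gibbons--Hawking triple, and in the dihedral case we always pass to the quotient.

We now define three bulk spaces, each with a closed triple $\omega^b$. It is understood that small balls around the poles are removed. Their size is fixed in Section \ref{sec:interp}.

\subsubsection{Bulk A: the Gibbons--Hawking bulk}

Let $Y$ be dihedral with $k\le0$. Following \cite{Salm}, take $h=\eps^{-1}+h_0$ on $B$. In rank two, the flux through a distant torus is $\pm\pi k\in2\pi\Z$. Since $k\le0$, the function $h_0$ is bounded below at infinity. We let $\omega^b$ be the Gibbons--Hawking triple.

\subsubsection{Bulk B: the Tian--Yau bulk}

Let $Y=T^2\times\R$. Embed $T^2$ as an anticanonical curve in $\PP^2$ or in $\PP^1\times\PP^1$, and let $b=9$ or $b=8$ be its self-intersection. Assume $n\le b$. The complement of the curve carries the Tian--Yau metric \cite{TY}. After scaling, its end is a Gibbons--Hawking space over $T^2\times(t_0,\infty)$ with potential $2\pi bt/a$, up to an error $O(e^{-ct})$ in the triple \cite[Section 3]{HSVZ}. Take
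\[
h=\eps^{-1}+h_0+\tfrac\pi a(2b-n)x_3 .
\]
The slope of $h$ is $2\pi(b-n)/a\ge0$ at $+\infty$. For $x_3\ll0$ we have
\[
h=\tfrac{2\pi b}{a}(x_3+T)+u,\qquad T=\tfrac{a}{2\pi b\eps}+O(1),
\]
where $u=O(e^{-c|x_3|})$ is independent of $\eps$. Choose $\alpha=O(e^{-c|x_3|})$ with $d\alpha=*du$, and put $t=x_3+T$. The connection $\theta-\alpha$ has the same curvature as the connection on the Tian--Yau end. After adding a constant 1-form on $T^2$ to $\theta$, the two are isomorphic.

On the slab $|t-T/2|\le1$, both triples now differ from the model by the differentials of forms of size $O(e^{-c/\eps})$. We interpolate these primitives with a cut-off function. This joins the part $t\le T/2$ of the Tian--Yau space to the Gibbons--Hawking space over $x_3\ge-T/2$.

\subsubsection{Bulk C: the semi-flat bulk}

Let $\rk L=1$ and $k>0$. Suppose that a rational elliptic surface $S$ with a section has a fibre $D$ and a second fibre $D_0$. We require $D_0$ to be of type $I_n$ if $Y$ is cyclic, and of type $I^*_{n-4}$ if $Y$ is dihedral. All other singular fibres must be of type $I_m$ for various $m$.

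A 2-form with a simple pole along $D$ identifies the union of the smooth fibres of $S\setminus D$ with a quotient of the cotangent bundle of the base. Locally the period lattice has a basis $dz,\ \tau\,dz$ with $\Im\tau>0$. Write a covector as $(s+\tau t)\,dz$, with $s,t\in\R/\Z$. Let $R=e^{\ell/(k\eps)}$ and put
\[
w=Rz,\qquad x_3=-\ell t,\qquad h^{sf}=\tfrac{2\pi}{\ell}\Im\tau,\qquad\theta^{sf}=2\pi(ds+\Re\tau\,dt).
\]
Then $d\theta^{sf}=*dh^{sf}$, and the Gibbons--Hawking triple is
\[
\omega_1+i\omega_2=2\pi R\,dz\wedge d(s+\tau t),\qquad
\omega_3=2\pi\ell\,ds\wedge dt+\tfrac{2\pi R^2}{\ell}\Im\tau\,\tfrac i2dz\wedge d\bar z .
\]
These forms do not depend on the basis. They define the semi-flat metric of \cite{GSVY}. We use Kodaira's description of the periods near a singular fibre (see \cite{Hein}).
\begin{itemize}
\item Near a fibre $I_m$ in $S\setminus D$, we may take $z$ to be a coordinate centred at the fibre. Then $\tau=\frac m{2\pi i}\log z+f(z)$ with $f$ holomorphic.
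\item Near a fibre $I_m^*$ in $S\setminus D$, the same holds on the double cover, with $2m$ in place of $m$ and with $f$ even. The deck transformation changes the signs of $w$, $x_3$ and $\theta^{sf}$.
\item Near $D=\{\zeta=0\}$, there is a multivalued basis with $\Im\tau\geq c>0$ and $dz=(c'+o(1))\zeta^{-1-\nu}d\zeta$, where $c'\neq0$ and $0\le\nu<1$. So $|dz|^2$ is asymptotic to a cone or a cylinder.
\end{itemize}

Near $D_0$ we therefore have $h^{sf}=\eps^{-1}-\frac k\ell\log|w|+\frac{2\pi}\ell\Im f(w/R)$. Fix a small $z_0>0$ such that $h^{sf}\ge2$ on $0<|z|<3z_0$. On $\{|w|<3z_0R\}$ we replace $h^{sf}$ by
\[
h=\eps^{-1}+h_0+\tfrac{2\pi}\ell\Im f(w/R),
\]
and we take $\theta$ from Lemma \ref{lem:bundle}.

We may assume that $\sum k_pw_p=0$, where $w_p$ is the $w$-coordinate of $p$. This is automatic in the dihedral case, and is arranged by a translation in the cyclic case. For large $|w|$, the difference $u=h-h^{sf}$ is independent of $\eps$, and
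\[
u=\Re\Psi'(w)+O(e^{-c|w|}),\qquad\Psi'(w)=-\tfrac1\ell\sum k_p\log(1-w_p/w)=O(|w|^{-2}).
\]
Here $\Psi=O(|w|^{-1})$ is holomorphic. For $u_0=\Re\Psi'$ and $\alpha_0=\Im\Psi'\,dx_3$ we have $d\alpha_0=*du_0$. The triple \eqref{eq:beta} is then
\[
\beta_1+i\beta_2=-i\,d(\Psi\,dx_3),\qquad\beta_3=d\Re\big(\tfrac i2\Psi\,d\bar w\big).
\]
The exponentially small remainder is handled by radial integration. We obtain $\alpha$ with $d\alpha=*du$ and $\beta(u,\alpha)=d\sigma$, where $\sigma=O(|w|^{-1})$. In the dihedral case these choices are equivariant.

On $z_0R\le|w|\le2z_0R$, the connections $\theta-\alpha$ and $\theta^{sf}$ differ by a flat connection. We remove its holonomy along the $x_3$-circle by adding a multiple of $dx_3$ to $\theta$. It remains to treat the holonomy along the $w$-circle.
\begin{itemize}
\item In the cyclic case, translating the semi-flat side by $c$ in $x_3$ multiplies this holonomy by $e^{\pm2\pi ikc/\ell}$. As $k\neq0$, we can remove it.
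\item In the dihedral case, the flat connection descends to the quotient with holonomy in $O(2)$. The $w$-circle is the square of a loop whose holonomy is a reflection, so its holonomy is trivial.
\end{itemize}
Hence the two structures can be identified on this region. There we use the triple $\omega^{sf}+d(\kappa\sigma)$, where $\kappa$ is a cut-off function of $|w|/R$. It differs from $\omega^{sf}$ by $O(R^{-2})$, on a set of volume $O(R^2)$.

At each of the other singular fibres $I_m$ of $S\setminus D$ we make the same replacement, with a single pole of mass $m$ and no involution. To this pole we assign any fixed ALF space of type $A_{m-1}$.

\subsection{The interpolation of the K\"ahler forms}\label{sec:interp}

In all three bulk spaces, $\eps h\to1$ on compact subsets of $B\setminus\tilde\Sigma$. Near each pole $p$, taken as the origin,
\[
h=\lambda+\frac{k_p}{2|x|}+u,\qquad u\text{ harmonic},\quad |u|\le C|x| .
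\]
Here $\lambda\asymp\eps^{-1}$, and $\eps\lambda\to1$ when $p\in\tilde\Sigma$.

Put $x'=\lambda x$, and let $\omega^{p}$ be the Gibbons--Hawking triple of $1+k_p/(2|x'|)$. The triple $\lambda\omega^b$ has potential $1+k_p/(2|x'|)+O(\eps^2|x'|)$. Applying the Poincar\'e lemma twice on a ball, first to find $\alpha$ and then to $\beta$, gives
\[
\lambda\omega^b=\omega^p+d\sigma^b,\qquad\sigma^b=O(\eps^2|x'|^2).
\]
On the other side, the end of the ALF space $N$ assigned to $p$ can be identified with this model, or with its $\Z_2$ quotient, so that
\[
\omega^N=\omega^p+d\sigma^N,\qquad\sigma^N=O(|x'|^{-2}).
\]
See \cite{CC2} and \cite[Section 3]{Fos}. We cut along $\eps^{-1/2}\le|x'|\le2\eps^{-1/2}$ and attach $N$. This produces a manifold $M$ with the closed triple
\[
\omega=\begin{cases}
(\eps\lambda)^{-1}\omega^N&\text{inside},\\
(\eps\lambda)^{-1}\big[\omega^p+d(\kappa\sigma^b+(1-\kappa)\sigma^N)\big]&\text{on the gluing region},\\
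\eps^{-1}\omega^b&\text{outside},
\end{cases}
\]
where $\kappa$ is a cut-off function of $\eps^{1/2}|x'|$. With this normalisation the bubbles have unit size.

A definite triple determines a metric $g$ for which the $\omega_i$ span $\Lambda^+$ and $\frac12\omega_i\wedge\omega_j=Q_{ij}\Vol_g$ with $\det Q=1$. A closed definite triple is hyperk\"ahler if and only if $Q=1$ \cite{Don}. We measure errors in the following charts. Let $\BB_s$ be the ball of radius $s$ in $\R^4$.

\begin{definition}\label{def:atlas}
A \emph{uniform atlas} assigns to each $x\in M$ a scale $r(x)$ and a local diffeomorphism $\varphi_x\colon\BB_2\to M$ with $\varphi_x(0)=x$. We require, with constants independent of $x$ and $\eps$, that
\begin{enumerate}
\item $r(x)\ge c$, and $r\asymp r(x)$ on $\varphi_x(\BB_2)$;
\item the triples $r(x)^{-2}\varphi_x^*\omega$ are uniformly definite and bounded in each $C^m(\BB_2)$;
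\item $\int_{\BB_2}\varphi_x^*u\le C\int_Mu\,\Vol_g$ for all functions $u\ge0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:approx}
For small $\eps$, the triple $\omega$ is definite, its metric $g$ is complete with square integrable curvature, and $M$ has a uniform atlas. The function $Q-1$ has compact support. It is $O(\eps^{3/2})$ in each $C^m$ norm in the charts, and
\[
\|Q-1\|_{L^2(M)}=O(\eps^{3/4}).
\]
The scale satisfies $r\asymp1$ on compact subsets of $N_y$, and $r\asymp\eps^{-1}$ over compact subsets of $Y\setminus\Sigma$.
\end{theorem}

\begin{proof}
Consider a point of a Gibbons--Hawking region lying over $x_0$. Let $s$ be a small fixed multiple of $\min(1,\text{distance from }x_0\text{ to the poles})$, and put $H=h(x_0)$. Use a radial gauge $\theta=d\psi+A$ on the ball of radius $3s$. Define the chart by
\[
x=x_0+s(\xi_1,\xi_2,\xi_3),\qquad\psi=sH\xi_4,\qquad r^2=s^2H/\eps .
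\]
Harnack's inequality and the interior estimates for $h$ give conditions 1 and 2. The chart has multiplicity at most $1+sH$. So condition 3 follows from a bound on
\[
(1+sH)r^{-4}=\eps^2(s^{-4}H^{-2}+s^{-3}H^{-1}).
\]
This bound holds, because either $s\asymp1$ and $H\ge c$, or $s\ge c\eps$ and $H\ge c/\eps$.

For the semi-flat part we use finitely many coordinates $z$ over a compact subset of the base, and the basis above near $D$. The values of $h^{sf}$ are comparable on overlaps. The same charts serve on the gluing regions and on the ends of the ALF and Tian--Yau spaces, where the triple is a small perturbation of a Gibbons--Hawking triple. On the remaining compact cores we use fixed charts, with $r=1$ for the ALF spaces and $r=\eps^{-1/2}$ for the Tian--Yau space.

On each gluing region of Section \ref{sec:interp}, the error is $O(\eps^2|x'|+|x'|^{-3})=O(\eps^{3/2})$ and the volume is $O(\eps^{-3/2})$. This contributes $O(\eps^{3/4})$ to the $L^2$ norm. The errors inside Bulks B and C are $O(e^{-c/\eps})$, both pointwise and in $L^2$.

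Finally, fix $\eps$ and consider the end. There $h\ge c$ and the flat base is complete at infinity, so $g$ is complete. At flat distance $\varrho$, the function $h$ is positive and harmonic on an immersed flat ball of radius comparable to $\varrho$. Hence $|\Rm|\le Ch^{-1}\varrho^{-2}$, and $\int|\Rm|^2\le C\int h^{-1}\varrho^{-4}dx$ over the end. This is finite, since the base has at most quadratic volume growth.
\end{proof}

\section{The deformation problem}\label{sec:deform}

\subsection{Deformation of definite triples}

We look for a triple $\eta$ of closed 2-forms such that $\omega+\eta$ is hyperk\"ahler with volume form $\Vol_g$. Write
\[
\eta_i^+=\sum_jA_{ij}\omega_j,\qquad\tfrac12\eta_i^-\wedge\eta_j^-=-S(\eta)_{ij}\Vol_g .
\]
The equation is $(1+A)Q(1+A)^T=1+S(\eta)$. It is satisfied if
\begin{equation}\label{eq:fixed}
A=(1+S(\eta))^{1/2}Q^{-1/2}-1 .
\end{equation}
For matrix-valued functions we use the norm
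\[
\|A\|=\|A\|_{L^2(M)}+\sup|A|+\sup_{x\ne x'}r(x)^{1/2}\frac{|A(x)-A(x')|}{d(x,x')^{1/2}} .
\]
It satisfies $\|AA'\|\le C\|A\|\|A'\|$. By conditions 1 and 2 of Definition \ref{def:atlas}, the last two terms are uniformly equivalent to $\sup_x\|\varphi_x^*A\|_{C^{0,1/2}}$. This holds whether the H\"older norm is taken on $\BB_1$ or on $\BB_2$.

\subsection{The linearised equation}

\begin{lemma}\label{lem:linear}
There is a linear map $A\mapsto\eta_A$ to triples of closed 2-forms, with $(\eta_A)_i^+=\sum_jA_{ij}\omega_j$ and
\[
\|\eta_A\|_{L^2(M)}+\sup_x\|r(x)^{-2}\varphi_x^*\eta_A\|_{C^{0,1/2}(\BB_1)}\le C\|A\| .
\]
\end{lemma}

\begin{proof}
For a compactly supported 1-form $\alpha$, Stokes' theorem gives $\|d\alpha\|^2_{L^2}=2\|d^+\alpha\|^2_{L^2}$. So $d^+\alpha\mapsto d\alpha$ extends continuously to the closure $V$ of $d^+\Omega^1_c$ in $L^2(\Lambda^+)$, and its values are closed forms. An element of $V^\perp$ is self-dual and coclosed, hence closed, and we send it to itself. This defines a map of norm at most $\sqrt2$ from $L^2(\Lambda^+)$ to closed forms, which is a right inverse of $\eta\mapsto\eta^+$. We apply it to $\sum_jA_{ij}\omega_j$.

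A closed form satisfies $(d+d^*)\eta=2d^*\eta^+$. In each rescaled chart, the interior Schauder estimate therefore gives
\[
\|\eta\|_{C^{0,1/2}(\BB_1)}\le C\big(\|\eta^+\|_{C^{0,1/2}(\BB_2)}+\|\eta\|_{L^2(\BB_2)}\big).
\]
By condition 3 of Definition \ref{def:atlas}, the last term is at most $C\|\eta\|_{L^2(M)}$.
\end{proof}

\subsection{The non-linear part and existence}

\begin{proposition}\label{prop:glue}
For each of the three bulk spaces and all small $\eps$, the manifold $M$ carries a complete hyperk\"ahler metric $g_\eps$ with square integrable curvature. These metrics have properties 1--3 of Theorem \ref{thm:exist}.
\end{proposition}

\begin{proof}
Since $S$ is quadratic, Lemma \ref{lem:linear} gives
\[
\|S(\eta_A)-S(\eta_{A'})\|\le C(\|A\|+\|A'\|)\,\|A-A'\| .
\]
For the $L^2$ part, we estimate one factor in $L^2$ and the other in $C^0$. By Theorem \ref{thm:approx}, $\|Q^{-1/2}-1\|=O(\eps^{3/4})$. So the right-hand side of \eqref{eq:fixed}, with $\eta=\eta_A$, is a contraction of a ball of radius $C\eps^{3/4}$. Let $\eta$ correspond to its fixed point.

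In each chart, $\eta$ solves $d\eta=0$ and $\eta^+=\Phi(x,\eta^-)$. Here $\Phi$ is smooth with uniform bounds, and its derivative in $\eta^-$ is $O(|\eta^-|)$. This is a small perturbation of the elliptic system in Lemma \ref{lem:linear}. Difference quotients and the usual bootstrap show that $\eta$ is smooth and bounded in each $C^m$. By interpolation, it tends to zero in each $C^m$, uniformly over the charts. Thus $\omega+\eta$ is hyperk\"ahler, and its metric $\tilde g$ is complete with $|\tilde g-g|_g=O(\eps^{3/4})$.

We next check the curvature at infinity. Outside a compact set, $\omega$ is parallel and $g$ has bounded curvature. There
\[
|d^*\eta|\le C|\eta||\nabla\eta|,\qquad|\Delta\eta|\le C(|\eta||\nabla^2\eta|+|\nabla\eta|^2).
\]
The form $\eta$ is square integrable and uniformly small, and $\nabla\eta$ is bounded. We integrate the Bochner formulas for $\eta$ and $\nabla\eta$ against cut-off functions of bounded gradient, and absorb the terms with a factor $|\eta|$. This gives first $\nabla\eta\in L^2$ and then $\nabla^2\eta\in L^2$. Since $|\Rm_{\tilde g}|\le C(|\Rm_g|+|\nabla^2\eta|+|\nabla\eta|^2)$, the curvature of $\tilde g$ is square integrable.

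Put $g_\eps=\eps^2\tilde g$. Over compact subsets of $Y\setminus\Sigma$ we have
\[
\eps^2g=\eps h\,|dx|^2+\eps^2(\eps h)^{-1}\theta^2,\qquad \eps h\to1 .
\]
The charts there have unit size for $g_\eps$, and in them $g_\eps$ converges smoothly to a flat metric. The region over a ball of radius $s$ about $y\in\Sigma$ has diameter $O(s)+o(1)$. This proves property 1. Property 2 holds because $\eps\lambda\to1$. The region over such a ball is diffeomorphic to $N_y$, and its boundary has bounded curvature, bounded second fundamental form and area $O(\eps)$. So the Chern--Gauss--Bonnet theorem gives property 3.
\end{proof}

\section{Global properties}\label{sec:global}

\subsection{The topology and the type}

Let $M=S\setminus D$ be a gravitational instanton of type $D$. We collect some facts, which follow from the exact sequence of the pair $(S,M)$ and the lattice classification in \cite{OS}.
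\begin{itemize}
\item The intersection form on $H_2(M)$ is negative semi-definite. Its radical has rank three for $I_0$, rank two for the ALH* types, and rank one otherwise.
\item The quotient $\Lambda$ of $H_2(M)$ by the radical is the orthogonal complement of the root lattice of $D$ in $E_8$. Its rank $\rho$ and determinant $\delta$ are listed in Table \ref{tab}.
\item $H_1(M)$ is $\Z_3$ for $I_9$, is $\Z_2$ for $I_8'$ and $I_4^*$, and vanishes otherwise.
\item The cross-section of the end is a torus bundle over a circle. The trace of its monodromy is $2$ for $I_d$, $-2$ for $I_d^*$, $1$ for $II$ and $II^*$, $0$ for $III$ and $III^*$, and $-1$ for $IV$ and $IV^*$.
\end{itemize}
The trace can be read off from $H_1$ of the end. Together with $\chi(M)=12-\chi(D)$, it determines the Kodaira symbol. The Chern--Gauss--Bonnet boundary terms of the asymptotic models vanish at infinity, so $\int_Me(g)=\chi(M)$. The same identity holds for ALF spaces.

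\begin{lemma}\label{lem:theta}
Let $Y$ be dihedral of rank two, and let $n=0$. Depending on how the Atiyah--Hitchin manifolds are attached to Bulk A, both $H^1(M;\Z_2)=0$ and $H^1(M;\Z_2)\neq0$ occur.
\end{lemma}

\begin{proof}
Let $c$ be the class of the circle fibre. The end of the Atiyah--Hitchin manifold $N_q$ has $H_1(\,\cdot\,;\Z_2)=\Z_2^2$, and $c$ generates $H_1(N_q)=\Z_2$ (see \cite{SS,Salm}). So exactly one non-zero class $j_q$ of the end dies in $N_q$, and it lies over the generator of $H_1(\R\PP^2)$. By Mayer--Vietoris, $H^1(M;\Z_2)$ consists of the classes on the bulk that vanish on all four $j_q$.

Lemma \ref{lem:bundle} also applies to $h/2$, so we may choose $P$ to be a square. The resulting double cover defines a class $\xi$ on the bulk with $\xi(c)=1$. The classes that vanish on $c$ form $\operatorname{Hom}(L\rtimes\Z_2,\Z_2)$. Evaluation on the $j_q$ maps this group isomorphically onto the vectors in $\Z_2^4$ with sum zero. Hence $H^1(M;\Z_2)\ne0$ if and only if $\sum_q\xi(j_q)=0$.

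Rotation of the fibres by $\pi$ commutes with $\tilde\iota$ and preserves the model triple. We may therefore compose one of the four gluing maps with it. This replaces $j_q$ by $j_q+c$, and so changes the sum.
\end{proof}

The family with $H_1=\Z_2$ is the one identified in \cite{Salm}. The existence of two families matches the discrete theta angle in \cite{MS}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We first make a reduction. Suppose the theorem is known for type $D$, for all cyclic (or all dihedral) orbifolds of a given rank, and for all configurations of a given charge. Then it holds for smaller rank and smaller charge. Indeed, enlarge $L$ by generators of length $j$ orthogonal to it. Put Atiyah--Hitchin manifolds at the new orbifold points, and add Taub--NUT points at distance of order $j$. On larger and larger balls, these configurations agree with the given one. Now let $j=j(\eps)$ tend to infinity sufficiently slowly.

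It remains to realise the maximal charges by Proposition \ref{prop:glue}. In each case the end of $M$ has infinite $H_1$ and $\chi(M)\neq0$. So $M$ is a gravitational instanton of less than cubic volume growth. We identify its type from the end and from $\chi(M)$.

\emph{Bulk A.} In rank two we have trace $2$ and $\chi(M)=n+4$, so the type is $I_{8-n}$. For $n=0$, Lemma \ref{lem:theta} gives both $I_8$ and $I_8'$. In rank one we have trace $-2$ and $\chi(M)=n+2$, so the type is $I^*_{4-n}$.

\emph{Bulk B.} We have trace $2$ and $\chi(M)=12-b+n$. For $\PP^2$ this gives type $I_{9-n}$. When $n=1$, the type $I_8'$ is excluded by Theorem \ref{thm:converse}, whose proof below is independent of this one. For $\PP^1\times\PP^1$ and $n=0$, the manifold is the complement of the curve. It has $H_1=\Z_2$, so its type is $I_8'$.

\emph{Bulk C.} The end and the Euler characteristic are those of $S\setminus D$. By the reduction above, only the following entries of the table remain. We list the singular fibres of $S$ with $D$ first and $D_0$ second. For cyclic $Y$ we use
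\begin{gather*}
I_1I_9I_1I_1,\quad I_2I_8I_1I_1,\quad I_5I_5I_1I_1,\quad I_8I_2I_1I_1,\quad I_9I_1I_1I_1,\\
II\,I_8I_1I_1,\quad III\,I_7I_1I_1,\quad IV\,I_6I_1I_1,\quad IV^*I_3I_1,\quad III^*I_2I_1,\quad II^*I_1I_1,\\
I_0^*I_4I_1I_1,\quad I_1^*I_4I_1,\quad I_2^*I_2I_2,\quad I_3^*I_1I_1I_1,\quad I_4^*I_1I_1 .
\end{gather*}
For dihedral $Y$ we use
\[
I_1I_4^*I_1,\quad I_4I_1^*I_1,\quad II\,I_3^*I_1,\quad III\,I_2^*I_1,\quad IV\,I_1^*I_1 .
\]
All these surfaces occur in Persson's list \cite{Per}. The surface $I_8I_2I_1I_1$ gives charge $2$, so by Theorem \ref{thm:converse} it produces type $I_8'$.
\end{proof}

\begin{remark}
In rank one, ALH families with Atiyah--Hitchin bubbles and up to eight Taub--NUT bubbles already follow from the rank two theorem of \cite{Salm} and the reduction above.
\end{remark}

For the converse we need one more fact about these manifolds.

\begin{lemma}\label{lem:fibration}
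Let $M$ have less than cubic volume growth, and let $F$ be a primitive class in the radical of $H_2(M)$. For some compatible complex structure, there is a proper elliptic fibration with connected fibres of class $F$. Its base is diffeomorphic to $\R^2$.
\end{lemma}

\begin{proof}
For ALG and ALG* spaces, $\pm F$ is the fibre class of $S\setminus D$. An ALH* space is the complement of an elliptic curve in a weak del Pezzo surface \cite{HSVZ2}, so its radical is the image of $H_2$ of the end. For primitive classes of the end, the statement is proved in \cite[Section 3]{CJL2}.

For an ALH space we follow the method of \cite{CJL1}. The space is simply connected, and its triple is asymptotic to the flat one on $\R_+\times T^3$ \cite{CC3}. The class $F$ is that of a flat torus $T\subset T^3$. Choose the complex structure whose holomorphic 2-form $\Omega$ has $\int_F\Omega=0$ and whose K\"ahler form is positive on $F$. Restricting $\Omega$ to normal graphs over $T$ defines a map from normal fields to complex 2-forms of integral zero. In the flat model its linearisation is $\bar\partial$, which is onto with kernel $\C$. The implicit function theorem gives a complex one-parameter family of holomorphic tori far out in the end.

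Let $\mathcal C$ be the normalisation of the component of the cycle space that contains these tori. It is a curve, because their normal bundles are trivial. As $M$ has bounded geometry, connected curves of class $F$ have bounded diameter. By Bishop's theorem, the evaluation map from the universal family to $M$ is proper. By Remmert's theorem it is onto. A member of the family that meets one of the smooth tori contains it, since $F^2=0$, and then equals it, since the areas agree. So the family has degree one and no base points, and it defines a proper map $M\to\mathcal C$ with connected fibres. The base is non-compact and simply connected, because $M$ is.
\end{proof}

\subsection{The limit space}

We use the following results of Sun and Zhang \cite[Sections 3 and 4]{SZ}, which build on \cite{CFG}. Here and below we pass to subsequences freely.

\begin{proposition}\label{prop:SZ}
Let complete hyperk\"ahler 4-manifolds $M_j$ converge to a space $Y$ of dimension three. Let $\mathcal R\subset Y$ be the open set over which the curvature is locally uniformly bounded.
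\begin{enumerate}
\item $\mathcal R$ is a manifold with charts in $\R^3$ whose transition maps are $x\mapsto\pm x+c$. Its metric is $V|dx|^2$, with $V$ positive and harmonic.
\item Over each compact domain in $\mathcal R$, the convergence is realised by circle bundles $f_j$ that are almost Riemannian submersions with uniformly bounded derivatives. Over a small ball $U$, the universal covers with their triples converge smoothly to the Gibbons--Hawking space of $V$ on $U\times\R$. The deck groups converge to the translations of $\R$.
\item Suppose that $\int|\Rm|^2$ is uniformly bounded near an isolated point of $Y\setminus\mathcal R$. Then the flat structure extends over this point as $\R^3$ or $\R^3/\Z_2$, and $V$ extends as a smooth positive function in the orbifold sense.
\end{enumerate}
\end{proposition}

Now let $M_j$ be as in Theorem \ref{thm:converse}. The measures $e(g_j)$ have mass at most $12$, so they converge to a measure $\mu$. By the $\eps$-regularity theorem of Cheeger and Tian \cite{CT}, the curvature is locally bounded away from finitely many atoms of $\mu$. The volume tends to zero, so $\mu$ is supported on these atoms. Let $\Sigma$ be the set of them.

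By Proposition \ref{prop:SZ}, $Y$ is a complete orbifold with metric $V|dx|^2$, and its orbifold points lie in $\Sigma$. After passing to a double cover, we may regard it as a manifold. It is locally the quotient of a Ricci-flat Gibbons--Hawking space, so its Bakry--\'Emery Ricci curvature for the measure $V\,dx$ is non-negative. The weighted Laplacian is $V^{-1}$ times the flat one, so $V$ is a positive harmonic function for it. The Cheng--Yau gradient estimate (see \cite[Section 2.3]{SZ}) shows that $V$ is constant. We normalise $V=1$.

Thus $Y=\R^3/\Gamma$, where $\Gamma$ is a discrete group of maps $x\mapsto\pm x+c$. As $Y$ is non-compact, it is a cyclic or dihedral orbifold.

The preimage under $f_j$ of a closed surface in $Y\setminus\Sigma$ has bounded second fundamental form, and its area tends to zero. So if it bounds a compact domain $W$, then
\begin{equation}\label{eq:GB}
\chi(W)=\int_We(g_j)+o(1).
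\end{equation}
Applied to small spheres, this shows that each $\chi_y=\mu(\{y\})$ is an integer. It remains to prove that $n\le n(D,Y)$.

\subsection{Holomorphic tori}

Assume that $L\ne0$, and fix a primitive vector $v\in L$. The closed geodesics in the direction $v$ are the generic fibres of a map $p\colon Y\to Z$. Here $Z$ is $\R^2$, $\R\times S^1$, or a $\Z_2$ quotient of one of these.

Since $V=1$, the local limits in Proposition \ref{prop:SZ} are flat, with triple $dx_i\wedge d\psi+dx_j\wedge dx_l$. The Killing field $\partial_\psi$ has constant length. So over compact sets, all the fibres of $f_j$ have length $\ell_j(1+o(1))$ for a single sequence $\ell_j\to0$.

Let $\gamma$ be one of the closed geodesics that miss $\Sigma$. Then $T_j=f_j^{-1}(\gamma)$ is a torus with trivial normal bundle. Its tangent planes converge to the span of $v$ and $\partial_\psi$. With a suitable orientation, we obtain
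\begin{equation}\label{eq:period}
T_j\cdot T_j=0,\qquad\int_{T_j}\omega=\ell_j(v+o(1)).
\end{equation}
Hence $[T_j]$ is a positive multiple of a primitive class in the radical of $H_2(M_j)$. Let $\pi_j$ be the fibration that Lemma \ref{lem:fibration} gives for this class. Its fibres have area at most $\ell_j(|v|+o(1))$. They are holomorphic for complex structures that converge to the one determined by $v$.

\begin{lemma}\label{lem:fibres}
Let $K\subset Z\setminus p(\Sigma)$ be compact. For large $j$, every fibre of $\pi_j$ that meets $(pf_j)^{-1}(K)$ is smooth. Moreover, its image in $Z$ has diameter $o(1)$, uniformly.
\end{lemma}

\begin{proof}
Consider fibres $C_j$ through points that converge to a point of a geodesic $\gamma$ over $K$. Let $\mathcal T\subset Y\setminus\Sigma$ be a tube around $\gamma$ that is a union of such geodesics. Lift the cycles $C_j$ to the universal covers over small balls in $\mathcal T$.

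A region of bounded size in such a cover meets $O(\ell_j^{-1})$ fundamental domains. So the lifts have locally bounded area, and by Bishop's theorem they converge to holomorphic cycles. The limits are invariant under $\partial_\psi$. They are therefore sums of planes spanned by $\partial_\psi$ and $v$.

These planes project to a sum of closed geodesics in $\mathcal T$ with positive integer multiplicities, and $\gamma$ is one of them. By the area bound, the total length is at most $|v|$. So the limit is $\gamma$ with multiplicity one, and the convergence is smooth. Since $C_j$ is connected, all of it lies over an arbitrarily thin tube around $\gamma$.
\end{proof}

Take a round circle far out in an end of $Z$. Its preimage under $pf_j$ is a connected two-sided hypersurface, which separates $M_j$ because $b_1(M_j)=0$. As $M_j$ has one end, the hypersurface bounds a unique compact domain $W$.

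\begin{lemma}\label{lem:disc}
For large $j$, there is a closed disc $\Delta$ in the base of $\pi_j$, with no critical values on its boundary, such that $X=\pi_j^{-1}(\Delta)$ contains $W$. The inclusion is a homotopy equivalence, and $\partial X$ is homotopy equivalent to $\partial W$.
\end{lemma}

\begin{proof}
Parallel circles give domains $W_1\subset\dots\subset W_6$ with product collars between them. We arrange that $W=W_1$. By Lemma \ref{lem:fibres}, the fibres that meet these collars are smooth, and no fibre meets two of the boundaries.

So $\pi_j(W_i)$ and $\pi_j(\overline{M_j\setminus W_{i+1}})$ are disjoint closed connected subsets of the plane. The first is compact and the second is unbounded. They can be separated by a smooth circle, which bounds a disc $\Delta_i$. Then $X_i=\pi_j^{-1}(\Delta_i)$ satisfies $W_i\subset X_i\subset W_{i+1}$.

There are no critical values between the circles $\partial\Delta_i$, so the collars between the $\partial X_i$ are products too. In the chain $W_1\subset X_1\subset W_2\subset X_2$, both composites of two inclusions are homotopy equivalences. Hence all three inclusions are. The same argument applies to the chain of collars
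\[
\overline{W_4\setminus W_3}\subset\overline{X_4\setminus X_2}\subset\overline{W_5\setminus W_2}\subset\overline{X_5\setminus X_1},
\]
and it gives the claim about the boundaries.
\end{proof}

\subsection{The bound on the charge}

Fix a large $j$ and write $M=M_j$. The fibration has no multiple fibres, as its class is primitive. It has no $(-1)$-curves, as the canonical bundle is trivial. So it can be perturbed to a smooth Lefschetz fibration \cite{Moi}. Then $X$ is obtained from $T^2\times\Delta$ by attaching $N=\chi(X)$ two-handles along primitive vanishing cycles $c_1,\dots,c_N\in\Z^2$. Hence
\[
H_1(X)=\Z^2/\langle c_1,\dots,c_N\rangle,\qquad b_2(X)=N-1+b_1(X),
\]
and $H_1(X)\to H_1(M)$ is onto. By \eqref{eq:GB}, $N\le\chi(M)$.

If $b_1(X)>0$, then all the $c_i$ agree up to sign. In that case $X$ contains a chain of $N-1$ spheres that span the lattice $A_{N-1}$, and the radical of $H_2(X)$ has rank one.

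The monodromy around $\partial\Delta$ is the product of the Dehn twists $t_i$ in the $c_i$. Expanding such products gives
\begin{equation}\label{eq:trace}
\operatorname{tr}(t_1^mt_2)=2-m\,c_{12}^2,\qquad
\operatorname{tr}(t_1t_2t_3)=2-c_{12}^2-c_{23}^2-c_{31}^2\pm c_{12}c_{23}c_{31},
\end{equation}
where $c_{il}=c_i\cdot c_l$. We now go through the possible limits.

\subsubsection*{Case 1: $Y$ is cyclic of rank one}

By \eqref{eq:GB}, $N=n$. The projection of $f_j$ to the circle factor of $Y$ extends over the small regions near $\Sigma$. It has degree one on a lift of $\gamma$, so $b_1(X)>0$. Therefore $A_{n-1}$ embeds in $\Lambda$. It follows that $n\le\rho+1$, and that equality is possible only if $(\rho+1)/\delta$ is the square of an integer.

This gives the bounds in Table \ref{tab}, except that it allows $n=9$ for type $II$ and $n=8$ for type $III$. In both cases $\chi(M)=n+1$. By \eqref{eq:trace}, the monodromy at infinity then has trace $2-nq^2$ for some $q\in\Z$. This is different from $1$ and $0$ respectively, so both are excluded.

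\subsubsection*{Case 2: $Y$ is dihedral of rank one}

Now $N=n+2$. The boundary $\partial W$ is an orientable circle bundle over a Klein bottle. It is thus a torus bundle over a circle whose monodromy has the double eigenvalue $-1$. Such a bundle has $b_1=1$, so its fundamental group determines the trace. Hence the monodromy around $\partial\Delta$ has trace $-2$.

In particular the $c_i$ are not all parallel. So $H_1(X)$ is finite, say of order $m$, and $b_2(X)=n+1$. The kernel $K$ of $H_1(\partial X)\to H_1(\partial\Delta)$ has order $4$. The radical of $H_2(X)$ has rank one. It is generated by the fibre $F$, because $X$ has a smooth section. Put $\Lambda_X=H_2(X)/\Z F$, which has rank $n$.

Let $H\subset H_2(X,\partial X)$ be the subgroup of classes that have zero intersection with $F$. By duality and universal coefficients, $H$ is an extension of $\Lambda_X^*$ by a group of order $m$. The sequence of the pair gives the exact sequence
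\[
0\to\Lambda_X\to H\to K\to H_1(X)\to0 .
\]
Comparing orders, we find $m^2|\det\Lambda_X|=4$.

The lattice $\Lambda_X$ embeds in $\Lambda$. Hence $n\le\rho$, and equality is possible only if $\delta$ is a square. Also $|H_1(M)|\le m\le2$, which excludes $I_9$. For type $II$ and $n=8$ we would have $N=\chi(M)$. The monodromy at infinity would then have trace $-2$, which is false.

It remains to exclude $II^*$, $III^*$ and $IV^*$. The group $SL_2(\Z)$ acts on the circle of rays in $\R^2$. The lifts of these maps to $\R$ form the braid group $B_3$. Each Dehn twist has a lift with fixed points, and this lift is conjugate to a standard generator. With a suitable orientation of $\R$, all these lifts move points weakly to the right, and the translation by $2\pi$ has exponent sum $12$.

Let $b$ be the product of the lifted twists over $\Delta$, and let $b'$ be the product over the whole base. Then $b'\ge b$ pointwise. Since $b$ covers a matrix of trace $-2$, its translation number is an odd multiple of $\pi$, and so is at least $\pi$. If the monodromy at infinity has finite order, then $(b')^{12}$ is a translation with exponent sum $12\chi(M)$. So $b'$ has translation number $\pi\chi(M)/6$. We conclude that $\chi(M)\ge6$, which excludes the three types.

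\subsubsection*{Case 3: $L$ has rank two}

Apply \eqref{eq:period} to a basis of $L$. This gives two tori in $\partial W$ with linearly independent periods. So the radicals of $H_2(X)$ and $H_2(M)$ have rank at least two. In particular the Kodaira symbol is $I_d$ for some $d$, and $\chi(M)=12-d$.

If $Y$ is dihedral, then $n+4=\mu(Y)\le12-d$, as required.

If $Y$ is cyclic, its two ends give nested domains $W^-\subset W^+$. By \eqref{eq:GB},
\[
\chi(W^-)+n=\chi(W^+)\le12-d .
\]
Let $X$ correspond to $W^-$. Its radical has rank at least two, so $b_1(X)=0$ and $N=b_2(X)+1\ge3$. Hence $n\le9-d$.

Finally, suppose that the type is $I_8'$ and $n=1$. Then $N=3$. The monodromy around $\partial\Delta$ has trace $2$, because $b_2(\partial X)\ge2$. Since $H_1(X)$ maps onto $\Z_2$, the three vanishing cycles agree modulo $2$. Write their pairwise intersection numbers as $2x,2y,2z$. By \eqref{eq:trace},
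\[
x^2+y^2+z^2=\pm2xyz .
\]
Reduction modulo $4$ shows that any solution of $x^2+y^2+z^2=\pm2^ixyz$ with $i\ge1$ is even. Halving it gives a solution with $i+1$ in place of $i$. So $x=y=z=0$, which contradicts $b_1(X)=0$.

\subsubsection*{Case 4: $L=0$}

Now $Y$ is one of the cones $\R^3$ and $\R^3/\Z_2$. We choose base points that converge to the vertex $o$, and we zoom out until the limit changes.

The closure of the set of pointed instantons of type $D$ is compact and invariant under scaling. Its members of dimension at most two form a closed subset, by the lower semicontinuity of dimension \cite{Kit}. Its members of dimension four are orbifolds \cite{And,BKN}, with tangent cones $\C^2/G$ for finite $G\subset SU(2)$. The only further limits of these cones are the cones over $S^2$ and $\R\PP^2$ with curvature $4$.

So we can choose $\sigma>0$ smaller than the pointed Gromov--Hausdorff distance from $(Y,o)$ to each of the following: the members of dimension at most two, the cones $\C^2/G$, and the other one of the two cones $\R^3$ and $\R^3/\Z_2$.

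Let $R_j$ be the least $R\ge1$ for which $(M_j,R^{-2}g_j)$ has distance $\sigma$ from $(Y,o)$. It exists for large $j$, because the asymptotic cone of $M_j$ has dimension at most two. Moreover $R_j\to\infty$, because $Y$ is a cone. Let $(Y',y')$ be a limit of $(M_j,R_j^{-2}g_j)$.

This limit has distance exactly $\sigma$ from $(Y,o)$, and all its blow-ups at $y'$ have distance at most $\sigma$. By the choice of $\sigma$, it has dimension three, so it is a cyclic or dihedral orbifold. Its tangent cone at $y'$ is $Y$, but $(Y',y')\neq(Y,o)$. The new limit measure has mass at least $\mu(Y)$ at $y'$, so the charge $n'$ of $Y'$ is at least $n$.

If $Y=\R^3/\Z_2$, then $Y'$ is dihedral with a non-zero lattice. Cases 2 and 3 give $n\le n'\le n(D,Y')\le n(D,Y)$. If $Y=\R^3$, then $Y'$ is either $\R^3/\Z_2$ or has a non-zero lattice. The same chain of inequalities holds, because the first entry of each column of Table \ref{tab} is the largest of the bounds. This completes the proof of Theorem \ref{thm:converse}.\qed

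\begin{proof}[Proof of Corollary \ref{cor}]
Existence is Theorem \ref{thm:exist} for type $I_0$.

Conversely, consider gravitational instantons of any class that converge to $Y$, with locally bounded curvature away from finitely many points. Parts 1 and 2 of Proposition \ref{prop:SZ} apply. The metric $V|dx|^2$ is flat, so both $V$ and $V^{1/4}$ are harmonic, and hence $V$ is constant. Therefore \eqref{eq:period} holds, and it gives a non-torsion class of square zero. The intersection forms of ALE and ALF spaces are definite. So the instantons have less than cubic volume growth, and a subsequence has a fixed type $D$.

Each bubble $N_y$ contributes at least $\chi(N_y)$ to $\mu$. Theorem \ref{thm:converse} now gives $n\le n(D,Y)$, which is at most $9$ in the cyclic case and at most $8$ in the dihedral case.
\end{proof}

\end{document}
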